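\documentclass[reqno,a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\mc}{\mathcal}
\newcommand{\me}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Ptop}{P_{\mathrm{top}}}
\newcommand{\KL}{\operatorname{KL}}
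\numberwithin{equation}{section}

\begin{document}

\title{Intrinsic ergodicity of random substitution subshifts\\ without recognisability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random substitution replaces each letter, independently of its neighbours, by a word from a prescribed finite set. The general theorems known so far on the uniqueness of the measure of maximal entropy for the resulting subshift assume recognisability. This excludes the two standard examples, random Fibonacci and random period doubling. We remove the assumption and prove that the subshift of every primitive compatible random substitution is intrinsically ergodic. More generally, for a primitive geometrically compatible random substitution on $d\geq 2$ letters, every H\"older potential has at most $\max\{1,D\}\leq d-1$ ergodic equilibrium states, where $D$ is the dimension of an explicit vector space that measures the failure of compatibility. The bound is attained for every $D$, and it is false without geometric compatibility. We also obtain every ergodic equilibrium state as a limit of distributions on inflation words, which gives a necessary and sufficient condition for uniqueness.
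\end{abstract}

\maketitle

\section{Introduction}

A \emph{random substitution} $\vartheta$ assigns to each letter of a finite alphabet a finite set of words. It acts on a word by making a separate choice for every letter. The patterns produced by iteration define a subshift $X_\vartheta$, which inherits a hierarchical structure from $\vartheta$ but typically has positive entropy \cite{godreche-luck,mitchell,rust-spindeler}. Godr\`eche and Luck \cite{godreche-luck} proposed such systems as models of disordered quasicrystals, starting from the random Fibonacci substitution $a\mapsto\{ab,ba\}$, $b\mapsto\{a\}$. Each choice of probabilities on the rules yields an ergodic measure on $X_\vartheta$ \cite{gohlke-spindeler}, so there are usually very many invariant measures. One would like to know whether entropy singles out one of them, that is, whether $X_\vartheta$ is \emph{intrinsically ergodic}.

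The classical route to intrinsic ergodicity is the specification property \cite{bowen} or one of its weakenings \cite{climenhaga-thompson}. Gohlke, Mitchell, Rust and Samuel showed that these can fail for random substitutions. They nevertheless proved uniqueness of the measure of maximal entropy for primitive recognisable random substitutions of constant length, provided that either all letters have equally many images, or $\vartheta$ is compatible and its matrix has only one non-zero eigenvalue \cite[Theorem~4.8]{GMRS}. Gohlke and Mitchell \cite{GM} then treated all primitive, geometrically compatible and recognisable random substitutions. They identified the measures of maximal entropy on the associated tiling space and proved that these have full support. They also showed that there is only one such measure precisely when a certain finite-state Markov chain is ergodic in inverse time, and gave an example with several.

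Both works depend on \emph{recognisability}, the property that each point of $X_\vartheta$ has exactly one decomposition into inflation words. For deterministic primitive substitutions this is a consequence of aperiodicity, but for random ones it is a real restriction. It fails for the random Fibonacci and the random period doubling substitution, and the intrinsic ergodicity of both was left open in \cite[Section~5]{GMRS}.

In this paper we dispense with recognisability. We show that \emph{every} primitive compatible random substitution has an intrinsically ergodic subshift (Theorem~\ref{T:MME}). This is the case $D=0$ of our main result, Theorem~\ref{T:main}. To a primitive geometrically compatible random substitution on $d$ letters we attach an integer $D\leq d-1$, which is computed by linear algebra. We prove that every potential with the Bowen property has at most $\max\{1,D\}$ ergodic equilibrium states. In particular, there is no phase transition for such potentials if $\vartheta$ is compatible or if $d=2$. Theorem~\ref{T:limits} describes all equilibrium states in terms of inflation words and characterises uniqueness. Theorem~\ref{T:support} establishes full support under primitivity alone. The bound is attained for every $D$ (Example~\ref{EX:sharp}), and it fails without geometric compatibility, already on two letters (Example~\ref{EX:Dyck}). We do not decide whether the number of ergodic measures of maximal entropy is finite for all primitive random substitutions.

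The proof has two main ingredients. First, the inflation words that are typical for an ergodic equilibrium state carry a proportion of the total weight that is bounded away from zero. This is a measure theoretic relative of the entropy bounds in \cite{gohlke,GMRS}. Second, suppose that atypical inflation words of level $n$ also carried a definite proportion. We could then insert one of them at about $\lambda^k$ places in a typical word of level $n+k$, where $\lambda$ is the inflation factor, and this would produce too many words. Counting arguments of this kind are familiar from \cite{bowen,pavlov}, and subword replacement is used in \cite{garcia-ramos-pavlov,meyerovitch}. The difficulty here is that different insertions may give the same word. We show by Galois conjugation that this happens in at most polynomially many ways in $k$. For Pisot numbers such finiteness arguments are classical \cite{garsia,solomyak}. We need no Pisot assumption, because two decompositions of the \emph{same} word cannot drift apart in the expanding conjugate directions.

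\subsection*{Outline}
Section~\ref{S:prelim} fixes notation and introduces the integer $D$. The main results are stated and proved in Section~\ref{S:equilibrium}, and specialised to measures of maximal entropy in Section~\ref{S:MME}. Section~\ref{S:examples} settles the three examples left undecided in \cite{GMRS}, shows that the main theorem is sharp, and poses two questions.

\section{Preliminaries}\label{S:prelim}

Throughout, $\mc A$ is an alphabet with $d\geq 2$ letters. We write $|v|$ for the length of a word $v$, and $u\triangleleft v$ if $u$ is a (possibly empty) subword of $v$. The number of occurrences of a non-empty word $u$ in $v$ is $|v|_u$, and $\Phi(v)=(|v|_a)_{a\in\mc A}$ is the abelianisation of $v$. The left shift on $\mc A^\Z$ is denoted by $S$, and $[w]$ is the cylinder of sequences that read $w$ in the positions $0,\dots,|w|-1$.

\subsection{Random substitutions and their subshifts}

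Probabilities on the rules play no role before Corollary~\ref{C:frequency}, so we use the set-valued definition.

\begin{definition}
A \emph{random substitution} $\vartheta$ assigns to each $a\in\mc A$ a non-empty finite set $\vartheta(a)$ of non-empty words. We extend it to words by $\vartheta(v_1\cdots v_m)=\vartheta(v_1)\cdots\vartheta(v_m)$, and to sets of words by taking unions. The elements of $\vartheta^n(a)$ are the \emph{level-$n$ inflation words} of type $a$. We call $\vartheta$ \emph{primitive} if some $\vartheta(a)$ contains a word of length at least two and there is a $k_0\in\N$ such that, for all $a,b\in\mc A$, some word in $\vartheta^{k_0}(a)$ contains $b$.
\end{definition}

A word is \emph{legal} if it is a subword of an inflation word. Let $\mc L$ be the set of legal words and $\mc L^N$ the set of those of length $N$. The subshift $X_\vartheta$ consists of the sequences all of whose subwords are legal. We always assume that $\vartheta$ is primitive. Then $\mc L$ is the language of $X_\vartheta$ (see \cite{rust-spindeler}), and every legal word occurs in a level-$m$ inflation word for all large $m$.

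A \emph{derivation} of height $m$ of a legal word $w$ consists of a letter $v^{(m)}$, words $v^{(m-1)},\dots,v^{(0)}$, and an occurrence of $w$ in $v^{(0)}$. Here each $v^{(j)}$ arises from $v^{(j+1)}$ by a specified choice of an image for every letter. The descendants of a letter $a$ of $v^{(n)}$ fill an interval of $v^{(0)}$. We call this interval a \emph{level-$n$ tile}, of \emph{type} $a$, and the word $u\in\vartheta^n(a)$ written on it its \emph{content}. The possible pairs of type and content form the set
\[
\mc T_n=\{(a,u): a\in\mc A,\ u\in\vartheta^n(a)\}.
\]
The \emph{tiles of $w$} are those that lie inside the occurrence of $w$. The level-$n$ tiles of $w$ are consecutive, and their types spell a legal word. Replacing the content of a tile by another inflation word of the same level and type preserves legality.

A word may have many derivations. We fix, arbitrarily, one derivation of height at least $|w|$ for each $w\in\mc L$, and refer to it unless we say otherwise.

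\subsection{Special classes of random substitutions}

\begin{definition}
A primitive random substitution $\vartheta$ is \emph{compatible} if $\Phi$ is constant on each set $\vartheta(a)$. It is \emph{geometrically compatible} if there are $\lambda>1$ and positive numbers $(L_a)_{a\in\mc A}$ such that $L(u)=\lambda L_a$ for all $a\in \mc A$ and $u\in\vartheta(a)$, where $L(u)=\sum_b L_b|u|_b$.
\end{definition}

Compatible substitutions are geometrically compatible by the Perron--Frobenius theorem, and so are those of constant length. We say that $\vartheta$ satisfies the \emph{disjoint set condition} if $\vartheta^n(u)\cap\vartheta^n(v)=\varnothing$ for all $n$ whenever $u\neq v$ lie in a common set $\vartheta(a)$. Recognisability implies this condition \cite[Lemma~4.5]{GMRS}.

For the rest of this subsection, let $\vartheta$ be geometrically compatible, and set $\Lambda=\max_a L_a/\min_a L_a$. Every $u\in\vartheta^n(a)$ has $L(u)=\lambda^nL_a$, and so
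\begin{equation}\label{E:length}
\Lambda^{-1}\lambda^n\leq |u|\leq\Lambda\lambda^n .
\end{equation}
Since $L$ increases strictly along the prefixes of a word, concatenation is a bijection from $\vartheta^n(v_1)\times\dots\times\vartheta^n(v_m)$ to $\vartheta^n(v_1\cdots v_m)$.

Let $M$ be the matrix whose column $Me_a$ is the average of $\Phi(u)$ over $u\in\vartheta(a)$. It is rational and primitive, with Perron--Frobenius eigenvalue $\lambda$ and left eigenvector $(L_a)_a$. Let $\mathbf R$ be the right eigenvector with entries summing to one.

\begin{definition}
Let $V_1\subseteq\R^{\mc A}$ be spanned by the vectors $\Phi(u)-\Phi(v)$ with $u,v\in\vartheta(a)$ and $a\in\mc A$. Let $V=V_1+MV_1+\dots+M^{d-1}V_1$ be the smallest $M$-invariant subspace containing $V_1$. The \emph{incompatibility rank} of $\vartheta$ is $D=\dim V$.
\end{definition}

Thus $D=0$ if and only if $\vartheta$ is compatible. We write $q$ for the degree of $\lambda$ over $\Q$.

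\begin{lemma}\label{L:algebra}
Let $\vartheta$ be primitive and geometrically compatible.
\begin{enumerate}[(i)]
\item If $u\in\vartheta^n(a)$, then $\Phi(u)\in M^ne_a+V$.
\item The number $\lambda$ is an algebraic integer, and $L$ can be rescaled so that $L_a\in\Z[\lambda]$ for all $a$. Then $\sigma(L(u))=\sigma(\lambda)^n\sigma(L_a)$ for all $u\in\vartheta^n(a)$ and all embeddings $\sigma\colon\Q(\lambda)\to\mathbb C$.
\item We have $D\leq d-q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u\in\vartheta(v)$, then $\Phi(u)\in M\Phi(v)+V_1$, and (i) follows by induction. Choosing one word in each $\vartheta(a)$ gives an integer matrix with eigenvalue $\lambda$. Since $\lambda$ is a simple eigenvalue of the rational matrix $M$, its left eigenline contains a non-zero vector over $\Q(\lambda)$. Clearing denominators proves (ii). The $q$ vectors $(\sigma(L_a))_a$ are left eigenvectors of $M$ for distinct eigenvalues, so they are linearly independent. They annihilate $V_1$, and hence $V$. This proves (iii).
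\end{proof}

From now on $L$ is scaled as in (ii).

\subsection{Pressure and equilibrium states}

For a continuous function $\varphi\colon X_\vartheta\to\R$, put $\varphi_N=\sum_{i=0}^{N-1}\varphi\circ S^i$. We say that $\varphi$ has the \emph{Bowen property} if there is a constant $B$ such that $|\varphi_{|w|}(x)-\varphi_{|w|}(y)|\leq B$ for all $w\in\mc L$ and $x,y\in[w]\cap X_\vartheta$. Every H\"older continuous function has this property.

The pressure $\Ptop(\varphi)$ is the supremum of $h(\mu)+\int\varphi\dd\mu$ over the invariant probability measures $\mu$ on $X_\vartheta$, and the maximisers are the \emph{equilibrium states}. On a subshift they exist, and they form a compact convex set whose extreme points are the ergodic equilibrium states \cite[Chapter~9]{walters}. Subtracting a constant from $\varphi$ does not change this set, so \emph{we always normalise $\varphi$ so that $\Ptop(\varphi)=0$}.

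The \emph{weight} of a legal word is
\[
\omega(w)=\exp\sup\{\varphi_{|w|}(x):x\in[w]\cap X_\vartheta\},
\]
and the weight of a set of words is the sum of the weights of its elements. By the variational principle,
\begin{equation}\label{E:pressure}
\sum_{j\leq N}\omega(\mc L^j)=\me^{o(N)}.
\end{equation}
If $w=w_1\cdots w_j$ is a factorisation of a legal word, then
\begin{equation}\label{E:mult}
\me^{-jB}\,\omega(w_1)\cdots\omega(w_j)\leq\omega(w)\leq\omega(w_1)\cdots\omega(w_j).
\end{equation}
Set $Z_n(a)=\omega(\vartheta^n(a))$ and $\mathbf z_n=(\log Z_n(a))_{a\in\mc A}$. If $\vartheta$ is geometrically compatible, then \eqref{E:mult} gives
\begin{equation}\label{E:product}
\mathbf z_n^\top\Phi(v)-B|v|\leq\log\omega(\vartheta^n(v))\leq\mathbf z_n^\top\Phi(v)\qquad(v\in\mc L).
\end{equation}

\section{Equilibrium states}\label{S:equilibrium}

\subsection{Main results}

\begin{theorem}\label{T:main}
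Let $\vartheta$ be a primitive geometrically compatible random substitution on $d\geq2$ letters, with incompatibility rank $D$. Every potential $\varphi$ on $X_\vartheta$ with the Bowen property has at most
\[
\max\{1,D\}\leq d-1
\]
ergodic equilibrium states. In particular, the equilibrium state is unique if $\vartheta$ is compatible or if $d\leq q+1$. The latter always holds for $d=2$.
\end{theorem}

To describe the equilibrium states, let $U_{n,a}$ be the probability measure on $\vartheta^n(a)$ given by $U_{n,a}(u)=\omega(u)/Z_n(a)$. The mean frequency of a non-empty word $s$ is
\[
F_{n,a}(s)=\frac{\sum_u U_{n,a}(u)\,|u|_s}{\sum_u U_{n,a}(u)\,|u|}.
\]
Every subsequence of $(F_{n,a})_n$ has a further subsequence that converges for all $s$. The limit is of the form $s\mapsto\rho([s])$ for an invariant probability measure $\rho$ on $X_\vartheta$. Following \cite{GM}, we call $\rho$ an \emph{accumulation measure} of type $a$.

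\begin{theorem}\label{T:limits}
In the setting of Theorem~\ref{T:main}, the following hold.
\begin{enumerate}[(i)]
\item Every accumulation measure is an equilibrium state.
\item For every ergodic equilibrium state $\mu$, there are letters $a_n$ such that $F_{n,a_n}(s)\to\mu([s])$ for all $s$.
\item The equilibrium state is unique if and only if
\[
\liminf_{n\to\infty}\,\max_{a,b\in\mc A}|F_{n,a}(s)-F_{n,b}(s)|=0
\]
for all $s$. In this case it is given by $\mu([s])=\lim_n F_{n,a}(s)$, for any $a\in\mc A$.
\end{enumerate}
\end{theorem}

A sufficient condition for uniqueness that involves only the total weights of sets of inflation words is given in Proposition~\ref{P:criterion}. Our last result needs no geometric assumption.

\begin{theorem}\label{T:support}
Let $\vartheta$ be a primitive random substitution and let $\varphi$ have the Bowen property. Then every equilibrium state of $\varphi$ has support $X_\vartheta$.
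\end{theorem}

Up to the end of Section~\ref{SS:proofs}, we work in the setting of Theorem~\ref{T:main}. The letter $C$ denotes positive constants that depend only on $\vartheta$ and $\varphi$, and that may change from line to line.

\subsection{Control over competing decompositions}

The next lemma is our substitute for recognisability. It shows that, however many derivations a level-$(n+k)$ inflation word has, they place their level-$n$ cuts in few positions.

\begin{lemma}\label{L:cuts}
Let $x\in\mc L$ and $n,k\in\N$. Let $\Gamma$ be the set of prefixes $y$ of $x$ such that $L(y)=\lambda^nL(v)$ for some $v\in\mc L$ with $|v|\leq\Lambda\lambda^k$. For each $y_0\in\Gamma$,
\[
\#\bigl\{y\in\Gamma:|L(y)-L(y_0)|\leq\lambda^n\max\nolimits_aL_a\bigr\}\leq C(k+1)^q .
\]
\end{lemma}

\begin{proof}
We first claim that, for every embedding $\sigma$, every $m\in\N$ and every $w\in\mc L$ with $|w|\leq\Lambda\lambda^m$,
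\begin{equation}\label{E:conjugate}
|\sigma(L(w))|\leq C\sum_{j=0}^m|\sigma(\lambda)|^j .
\end{equation}
As in \cite{dumont-thomas}, take a derivation of $w$ of height at least $m$, and partition $w$ into its maximal tiles of level at most $m$. By \eqref{E:length}, at most $\Lambda^2$ of them have level $m$. The parent of a maximal tile of level $j<m$ contains the first or the last letter of $w$, so there are at most $2\Lambda\lambda$ maximal tiles of level $j$. Now \eqref{E:conjugate} follows from Lemma~\ref{L:algebra}(ii).

Let $y$ be one of the prefixes to be counted, and let $v$ and $v_0$ be the words associated with $y$ and $y_0$. Put $\xi=L(v)-L(v_0)\in\Z[\lambda]$. If $w$ is the subword of $x$ between the ends of $y$ and $y_0$, then $|w|\leq\Lambda\lambda^n$ and $\lambda^n\xi=\pm L(w)$. We bound each conjugate of $\xi$.
\begin{itemize}
\item If $|\sigma(\lambda)|>1$, then \eqref{E:conjugate} applied to $w$ gives $|\sigma(\xi)|=|\sigma(\lambda)|^{-n}|\sigma(L(w))|\leq C$.
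\item If $|\sigma(\lambda)|\leq1$, then \eqref{E:conjugate} applied to $v$ and $v_0$ gives $|\sigma(\xi)|\leq C(k+1)$.
\end{itemize}
The Minkowski embedding maps $\Z[\lambda]$ injectively onto a lattice in $\R^q$. Hence $\xi$ takes at most $C(k+1)^q$ values. Finally, $\xi$ determines $L(y)$, and therefore $y$.
\end{proof}

For $(a,x)\in\mc T_{n+k}$ and $b\in\mc A$, let
\[
N^{n,k}_b(a,x)=\max\{|v|_b: v\in\vartheta^k(a),\ x\in\vartheta^n(v)\}.
\]
By \eqref{E:length}, this number is at most $\Lambda\lambda^k$.

\begin{prop}\label{P:replacement}
Let $\mc G\subseteq\mc L$ be closed under taking subwords. For all $n,k\in\N$ and $a,b\in\mc A$,
\[
U_{n,b}(\mc L\setminus\mc G)\sum_{x\in\vartheta^{n+k}(a)\cap\mc G}U_{n+k,a}(x)\,N_b^{n,k}(a,x)\leq C(k+1)^q .
\]
\end{prop}

\begin{proof}
Let $\mc C$ be the set of pairs $(y,y')\in\mc G\times\mc G$ such that $y\in\vartheta^n(v)$ and $y'\in\vartheta^n(v')$ for some words $v,v'$ with $vbv'\in\vartheta^k(a)$. Put $\Sigma=\sum_{(y,y')\in\mc C}\omega(y)\omega(y')$.

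Each $x\in\vartheta^{n+k}(a)\cap\mc G$ has at least $N_b^{n,k}(a,x)$ different factorisations $x=yuy'$ with $(y,y')\in\mc C$ and $u\in\vartheta^n(b)$. By \eqref{E:mult},
\begin{equation}\label{E:contexts}
\sum_{x\in\vartheta^{n+k}(a)\cap\mc G}\omega(x)\,N_b^{n,k}(a,x)\leq\Sigma\, Z_n(b).
\end{equation}

Now consider the map $(y,u,y')\mapsto yuy'$, defined for $(y,y')\in\mc C$ and $u\in\vartheta^n(b)\setminus\mc G$. It takes values in $\vartheta^{n+k}(a)$. Suppose that $(y,u,y')$ and $(y_0,u_0,y_0')$ have the same image. Then the displayed occurrences of $u$ and $u_0$ overlap, for otherwise $u$ would be a subword of $y_0$ or $y_0'$ and so would lie in $\mc G$. Hence $|L(y)-L(y_0)|<\lambda^nL_b$. Since $L(u)=\lambda^nL_b$, a triple is determined by its image and by $y$. By Lemma~\ref{L:cuts}, the map is therefore at most $C(k+1)^q$-to-one. Using \eqref{E:mult} again, we obtain
\[
\Sigma\cdot\omega(\vartheta^n(b)\setminus\mc G)\leq\me^{3B}C(k+1)^qZ_{n+k}(a).
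\]
Together with \eqref{E:contexts}, this is the assertion.
\end{proof}

\subsection{Tile statistics of an equilibrium state}

We shall use the following form of the source coding inequality twice. Here $H$ is the Shannon entropy.

\begin{lemma}\label{L:coding}
Let $\mc T$ be a finite set of labels, each of which stands for a non-empty legal word, and let $Q$ be a strictly positive probability vector on $\mc T$. Let $w$ be a random legal word of length at most $N$. Suppose that each realisation is given with a factorisation $w=w'\tau_1\cdots\tau_jw''$, where $j\geq0$, $\tau_i\in\mc T$ and $|w'|,|w''|\leq K$. Then
\[
H(w)+\E\log\omega(w)\leq\E\sum_{i=1}^j\log\frac{\omega(\tau_i)}{Q(\tau_i)}+\log(N+1)+CK .
\]
\end{lemma}

\begin{proof}
Set $Q(w)=\prod_iQ(\tau_i)$. A realisation is determined by $w'$, $w''$ and the list of labels, so $\sum_wQ(w)\leq(N+1)(d+1)^{2K}$. Jensen's inequality gives $H(w)+\E\log Q(w)\leq\log\sum_wQ(w)$. Moreover, $\log\omega(w)\leq\sum_i\log\omega(\tau_i)+2K\|\varphi\|_\infty$ by \eqref{E:mult}.
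\end{proof}

Let $U_n$ be the probability vector on $\mc T_n$ given by $U_n(a,u)=U_{n,a}(u)/d$, and let $\KL(\pi\,\|\,U)=\sum\pi\log(\pi/U)$ denote relative entropy. For an invariant measure $\mu$ and a non-empty word $s$, define the \emph{discrepancy} of a word $u$ by
\[
\Delta^\mu_s(u)=\max_{w\triangleleft u}\bigl||w|_s-\mu([s])\,|w|\bigr| .
\]

\begin{prop}\label{P:statistics}
Let $\mu$ be an ergodic equilibrium state. There are probability vectors $\pi_n$ on $\mc T_n$, with marginals $\mathbf p_n=(p_n(a))_a$ on $\mc A$, such that the following hold for all $n,k\in\N$, all $b\in\mc A$ and all $s$.
\begin{enumerate}[(i)]
\item $\mathbf p_n\in V+\R\mathbf R$.
\item $-\log d\leq\mathbf z_n^\top\mathbf p_n\leq B$ and $\KL(\pi_n\,\|\,U_n)\leq B+\log d$.
\item $\sum_{(a,x)}\pi_{n+k}(a,x)\,N_b^{n,k}(a,x)\geq\Lambda^{-2}\lambda^kp_n(b)$.
\item $\lambda^{-n}\sum_{(a,u)}\pi_n(a,u)\,\Delta_s^\mu(u)\to0$ as $n\to\infty$.
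\end{enumerate}
\end{prop}

\begin{proof}
Let $w$ be a random word in $\mc L^N$ with distribution $w\mapsto\mu([w])$. Let $f_n^N(a,u)$ be the expected number of level-$n$ tiles of $w$ with type $a$ and content $u$, divided by $N$. Pass to a subsequence of $N$ along which $f_n^N(a,u)$ converges to a limit $f_n(a,u)$, for all $n$ and all $(a,u)\in\mc T_n$. For fixed $n$ and large $N$, the level-$n$ tiles cover $w$ except for two end pieces of length at most $\Lambda\lambda^n$. Hence $\sum f_n(a,u)|u|=1$. By \eqref{E:length}, the total mass $t_n=\sum f_n(a,u)$ satisfies
\begin{equation}\label{E:mass}
\Lambda^{-1}\lambda^{-n}\leq t_n\leq\Lambda\lambda^{-n}.
\end{equation}
We set $\pi_n=f_n/t_n$.

For given $n$ and $k$, all but boundedly many level-$n$ tiles of $w$ lie in a level-$(n+k)$ tile of $w$. Inside such a tile, of type $a$ and content $x$, their types spell a word $v\in\vartheta^k(a)$ with $x\in\vartheta^n(v)$. It follows that
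\[
t_np_n(b)\leq t_{n+k}\sum_{(a,x)}\pi_{n+k}(a,x)N_b^{n,k}(a,x),
\]
which gives (iii) by \eqref{E:mass}. By Lemma~\ref{L:algebra}(i), it also follows that $t_n\mathbf p_n\in t_{n+k}M^k\mathbf p_{n+k}+V$. As $k\to\infty$, the numbers $\lambda^kt_{n+k}$ stay bounded, and $\lambda^{-k}M^k$ converges to a matrix with range $\R\mathbf R$. This proves (i).

For (ii), let $v$ be the legal word spelled by the types of the level-$n$ tiles of $w$. Every word in $\vartheta^n(v)$ is legal and has length at most $\Lambda N$. By \eqref{E:product} and \eqref{E:pressure}, we have $\mathbf z_n^\top\Phi(v)\leq B|v|+o(N)$, uniformly in $w$. Taking expectations and dividing by $N$ gives $\mathbf z_n^\top\mathbf p_n\leq B$ in the limit.

Next, apply Lemma~\ref{L:coding} with $\mc T=\mc T_n$, divide by $N$ and pass to the limit. We obtain
\[
0=h(\mu)+\int\varphi\dd\mu\leq t_n\sum_{(a,u)}\pi_n(a,u)\log\frac{\omega(u)}{Q(a,u)} .
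\]
Let $Q$ tend to $\pi_n$ and substitute $\omega(u)=d\,Z_n(a)\,U_n(a,u)$. The result is
\[
\KL(\pi_n\,\|\,U_n)\leq\log d+\mathbf z_n^\top\mathbf p_n .
\]
Since relative entropy is non-negative, (ii) follows.

For (iv), fix $m\geq|s|$ and put $g(r)=\bigl||r|_s/m-\mu([s])\bigr|$ for $r\in\mc L^m$. In any word, an occurrence of $s$ lies in at most $m-|s|+1$ windows of length $m$. It lies in exactly that many unless it starts in the first $m$ or the last $m$ positions. Applying this to the subwords of $u$, we find
\[
\Delta_s^\mu(u)\leq\sum_{i=1}^{|u|-m+1}g(u_{[i,i+m-1]})+\frac{|s|\,|u|}{m}+3m .
\]
The level-$n$ tiles of $w$ are disjoint. Summing over them and taking expectations therefore yields
\[
t_n\sum_{(a,u)}\pi_n(a,u)\Delta_s^\mu(u)\leq\sum_{r\in\mc L^m}\mu([r])g(r)+\frac{|s|}{m}+3mt_n .
\]
Let first $n\to\infty$ and then $m\to\infty$. The right-hand side tends to zero by the $L^1$ ergodic theorem, and (iv) follows from \eqref{E:mass}.
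\end{proof}

We fix one such sequence for each ergodic equilibrium state $\mu$, and write $\mathbf p_n^\mu$ when the measure needs to be named.

\subsection{Concentration}

We now show that, if $\mu$ uses a type with non-negligible frequency, then almost all inflation words of this type are typical for $\mu$.

\begin{prop}\label{P:concentration}
Let $\mu$ be an ergodic equilibrium state. For every $s$ and every $\varepsilon>0$,
\[
\lim_{n\to\infty}\,\max_{b\in\mc A}\;p^\mu_n(b)\,U_{n,b}\bigl(\Delta_s^\mu>\varepsilon\lambda^n\bigr)=0 .
\]
\end{prop}

\begin{proof}
The set $\mc G_n=\{u\in\mc L:\Delta_s^\mu(u)\leq\varepsilon\lambda^n\}$ is closed under taking subwords. Fix $\delta>0$ and $k\in\N$, and suppose that $p_n(b)\geq\delta$. Let
\[
\mc H=\bigl\{(a,x)\in\mc T_{n+k}: x\in\mc G_n\text{ and }N_b^{n,k}(a,x)\geq\tfrac12\delta\Lambda^{-2}\lambda^k\bigr\}.
\]
By Proposition~\ref{P:statistics}(iii) and the bound $N_b^{n,k}\leq\Lambda\lambda^k$, the second condition has $\pi_{n+k}$-probability at least $\frac12\delta\Lambda^{-3}$. By Proposition~\ref{P:statistics}(iv) and Markov's inequality, the probability of the first condition tends to one as $n\to\infty$ with $k$ fixed. Hence $\pi_{n+k}(\mc H)\geq\frac14\delta\Lambda^{-3}$ once $n$ is large.

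The log-sum inequality for the partition into $\mc H$ and its complement gives
\[
\pi_{n+k}(\mc H)\log\frac1{U_{n+k}(\mc H)}\leq\KL(\pi_{n+k}\,\|\,U_{n+k})+\log2\leq B+\log(2d).
\]
Thus $U_{n+k}(\mc H)\geq\eta$, where $\eta=\exp(-4\Lambda^3\delta^{-1}(B+\log(2d)))$ depends on neither $n$ nor $k$. So there is a letter $a$ with $U_{n+k,a}(\{x:(a,x)\in\mc H\})\geq\eta$. Proposition~\ref{P:replacement}, applied to this letter and to $\mc G_n$, shows that
\[
U_{n,b}(\mc L\setminus\mc G_n)\leq\frac{2\Lambda^2C}{\delta\eta}\cdot\frac{(k+1)^q}{\lambda^k}.
\]
The upper limit of the quantity in the statement is therefore at most the larger of $\delta$ and this bound. Now let $k\to\infty$, and then $\delta\to0$.
\end{proof}

Suppose that $\mu\neq\mu'$ are ergodic equilibrium states. Choose $s$ and $\varepsilon>0$ with $|\mu([s])-\mu'([s])|>2\Lambda\varepsilon$. By \eqref{E:length}, every level-$n$ inflation word $u$ satisfies $\Delta^\mu_s(u)+\Delta_s^{\mu'}(u)>2\varepsilon\lambda^n$. Hence
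\begin{equation}\label{E:separate}
U_{n,b}(\Delta_s^\mu>\varepsilon\lambda^n)+U_{n,b}(\Delta_s^{\mu'}>\varepsilon\lambda^n)\geq1
\end{equation}
for all $n$ and $b$. Combining this with Proposition~\ref{P:concentration} gives the following.

\begin{corollary}\label{C:disjoint}
If $\mu\neq\mu'$ are ergodic equilibrium states, then $\min\{p_n^\mu(b),p_n^{\mu'}(b)\}\to0$ for every $b\in\mc A$.
\end{corollary}

The ratios in the next criterion are weighted versions of the productivities used in \cite{GM}.

\begin{prop}\label{P:criterion}
Suppose that there are $k\in\N$ and $c>0$ such that the following holds for infinitely many $n$. For all $a,a'\in\mc A$, there are words $v\in\vartheta^k(a)$ and $v'\in\vartheta^k(a')$ that have a letter in common and satisfy
\[
\frac{\omega(\vartheta^n(v))}{Z_{n+k}(a)}\geq c\quad\text{and}\quad\frac{\omega(\vartheta^n(v'))}{Z_{n+k}(a')}\geq c .
\]
Then $\varphi$ has a unique equilibrium state.
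\end{prop}

\begin{proof}
Suppose that $\mu\neq\mu'$ are ergodic equilibrium states, and take $s$ and $\varepsilon$ as in \eqref{E:separate}. For each $n$ as in the hypothesis, choose $a$ and $a'$ with $p^\mu_{n+k}(a)\geq1/d$ and $p^{\mu'}_{n+k}(a')\geq1/d$. Let $b$ be a common letter of the corresponding words $v$ and $v'$, and fix an occurrence of $b$ in $v$.

Consider the words in $\vartheta^n(v)$ in which the image of this occurrence has $\Delta^\mu_s>\varepsilon\lambda^n$. They have $\Delta^\mu_s>\varepsilon\lambda^n$ themselves. By \eqref{E:mult} and \eqref{E:product}, their total weight is at least $\me^{-B|v|}\,U_{n,b}(\Delta^\mu_s>\varepsilon\lambda^n)\,\omega(\vartheta^n(v))$. Therefore
\[
U_{n+k,a}(\Delta_s^\mu>\varepsilon\lambda^n)\geq c\,\me^{-B\Lambda\lambda^k}\,U_{n,b}(\Delta_s^\mu>\varepsilon\lambda^n).
\]
The left-hand side tends to zero by Proposition~\ref{P:concentration}, applied with $\varepsilon\lambda^{-k}$ in place of $\varepsilon$. The same argument applies to $\mu'$, $a'$ and $v'$. Both terms in \eqref{E:separate} thus tend to zero along our sequence, which is impossible.
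\end{proof}

\subsection{Proofs of the main results}\label{SS:proofs}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose that $\mu_1,\dots,\mu_K$ are distinct ergodic equilibrium states, where $K=\max\{1,D\}+1$. Pass to a subsequence of $n$ along which each $\mathbf p_n^{\mu_i}$ converges, say to $\mathbf p^i$. By Corollary~\ref{C:disjoint}, the probability vectors $\mathbf p^1,\dots,\mathbf p^K$ have pairwise disjoint supports, so they are linearly independent. By Proposition~\ref{P:statistics}(i), they lie in $W=V+\R\mathbf R$, which has dimension at most $D+1$. If $D=0$, this is already a contradiction.

If $D\geq1$, then $\mathbf p^1,\dots,\mathbf p^K$ is a basis of $W$. For large $n$ in the subsequence, so is $\mathbf p_n^{\mu_1},\dots,\mathbf p_n^{\mu_K}$, and the coordinates of any fixed vector of $W$ in these bases remain bounded. By Proposition~\ref{P:statistics}(ii), the sequence $\mathbf z_n^\top\mathbf x$ is therefore bounded along the subsequence, for each $\mathbf x\in W$. By Lemma~\ref{L:algebra}(i), this applies to $\mathbf x=\Phi(u)-\Phi(v)$ whenever $u,v\in\vartheta^{k_0}(a)$. Using \eqref{E:product}, we find a constant $c>0$ such that, along the subsequence,
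\[
Z_{n+k_0}(a)\leq\sum_{u\in\vartheta^{k_0}(a)}\me^{\mathbf z_n^\top\Phi(u)}\leq c^{-1}\,\omega(\vartheta^n(v))
\]
for all $a\in\mc A$ and \emph{all} $v\in\vartheta^{k_0}(a)$. By the definition of $k_0$, each set $\vartheta^{k_0}(a)$ has a word containing any prescribed letter. So Proposition~\ref{P:criterion} applies, and the equilibrium state is unique. This contradicts $K\geq2$.

The remaining assertions follow from Lemma~\ref{L:algebra}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:limits}]
(i) We first show that
\begin{equation}\label{E:growth}
\liminf_{n\to\infty}\lambda^{-n}\log Z_n(a)\geq0\qquad(a\in\mc A).
\end{equation}
Let $\zeta_n^-$ and $\zeta_n^+$ be the minimum and the maximum over $a$ of $\log Z_n(a)/(\lambda^nL_a)$. Both sequences are bounded. Since an ergodic equilibrium state exists, Proposition~\ref{P:statistics}(ii) gives $\liminf_n\zeta_n^+\geq0$. Given $a$, choose $v\in\vartheta^{k_0}(a)$ containing a letter at which $\zeta_n^+$ is attained. Then $Z_{n+k_0}(a)\geq\omega(\vartheta^n(v))$, and \eqref{E:product} yields
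\[
\zeta^-_{n+k_0}\geq\kappa\zeta_n^++(1-\kappa)\zeta_n^--C\lambda^{-n},\qquad\kappa=\Lambda^{-1}\lambda^{-k_0}.
\]
Taking lower limits gives $\liminf_n\zeta_n^-\geq0$, which is \eqref{E:growth}.

We continue as in Misiurewicz's proof of the variational principle \cite[Chapter~9]{walters}. Let $\rho$ be an accumulation measure of type $a$, and let $u$ have distribution $U_{n,a}$. Then $H(u)+\E\log\omega(u)=\log Z_n(a)$. Fix $m\in\N$ and a strictly positive probability vector $Q$ on $\mc L^m$. Cut $u$ into blocks of length $m$ after an initial piece of length $j$, apply Lemma~\ref{L:coding}, and average over $j=0,\dots,m-1$. This gives
\[
\log Z_n(a)\leq\frac1m\sum_{r\in\mc L^m}\E[|u|_r]\log\frac{\omega(r)}{Q(r)}+\log(\Lambda\lambda^n+1)+Cm .
\]
Divide by $\E|u|$ and pass to the limit along the subsequence that defines $\rho$. Then let $Q(r)$ tend to $\rho([r])$. By \eqref{E:growth},
\[
0\leq\frac1m\sum_{r\in\mc L^m}\rho([r])\log\frac{\omega(r)}{\rho([r])}.
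\]
As $m\to\infty$, the right-hand side converges to $h(\rho)+\int\varphi\dd\rho$. So $\rho$ is an equilibrium state.

(ii) Choose $a_n$ with $p^\mu_n(a_n)\geq1/d$. By Proposition~\ref{P:concentration}, the bounded random variables $\lambda^{-n}\Delta_s^\mu$ tend to zero in $U_{n,a_n}$-probability, and hence in mean. By \eqref{E:length}, we conclude that $F_{n,a_n}(s)\to\mu([s])$.

(iii) If $\mu$ is the only equilibrium state, then (i) gives $F_{n,a}(s)\to\mu([s])$ for all $a$ and $s$. If there are two ergodic equilibrium states, then they differ on some cylinder $[s]$. By (ii), the lower limit in the statement is positive for this $s$.
\end{proof}

\subsection{Full support}

Here we assume only that $\vartheta$ is primitive and that $\varphi$ has the Bowen property.

\begin{proof}[Proof of Theorem~\ref{T:support}]
Suppose that $\mu$ is an equilibrium state and that $\mu([s])=0$ for some legal word $s$. Let $\mc G_N$ be the set of words in $\mc L^N$ that do not contain $s$. By Jensen's inequality and the subadditivity of entropy,
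\[
\log\omega(\mc G_N)\geq\sum_{w\in\mc G_N}\mu([w])\log\frac{\omega(w)}{\mu([w])}\geq N\Bigl(h(\mu)+\int\varphi\dd\mu\Bigr)=0 .
\]
By primitivity, there is an $m$ such that each $\vartheta^m(a)$ has a word $u_a$ containing $s$. Let $\ell$ be the maximal length of a level-$m$ inflation word. For large $N$, each $w\in\mc G_N$ has at least $N/(2\ell)$ level-$m$ tiles.

Let $\varepsilon>0$ be small and put $j=\lfloor\varepsilon N\rfloor\geq1$. Choose $j$ level-$m$ tiles of $w$, which can be done in at least $(2\ell\varepsilon)^{-j}$ ways. Replace the content of each by $u_a$, where $a$ is its type. The resulting word $w'$ is legal and has length at most $\ell N$. By \eqref{E:mult}, we have $\omega(w')\geq c^j\omega(w)$, where $c>0$ does not depend on $\varepsilon$ or $N$.

Every occurrence of $s$ in $w'$ meets an inserted word, so there are at most $2\ell j$ occurrences. Mark the first occurrence inside each inserted word. We can recover $w$ and the chosen tiles from $w'$, the set of marked occurrences, and the type and former content of each chosen tile. So each $w'$ arises in at most $(4^\ell\,\#\mc T_m)^j$ ways, and
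\[
\sum_{i\leq\ell N}\omega(\mc L^i)\geq\Bigl(\frac{c}{2\ell\varepsilon\,4^\ell\,\#\mc T_m}\Bigr)^{j}\,\omega(\mc G_N).
\]
For small enough $\varepsilon$, the right-hand side grows exponentially in $N$. This contradicts \eqref{E:pressure}.
\end{proof}

\section{Measures of maximal entropy}\label{S:MME}

\subsection{Intrinsic ergodicity}

Let $\vartheta$ be primitive and geometrically compatible. The measures of maximal entropy on $X_\vartheta$ are the equilibrium states of the constant potential $-\htop(X_\vartheta)$. If $\vartheta$ is compatible or of constant length, then $U_{n,a}$ is the uniform distribution on $\vartheta^n(a)$ for this potential.

The classification in \cite{GM} concerns the tiling space $Y_\vartheta$, which is the suspension flow over $X_\vartheta$ with roof function $x\mapsto L_{x_0}$. By Abramov's formula, its measures of maximal entropy correspond bijectively to the equilibrium states of $x\mapsto-\htop(Y_\vartheta)L_{x_0}$. This potential is locally constant and has pressure zero, and the associated measures $U_{n,a}$ are always uniform. Our results therefore apply to both systems.

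\begin{theorem}\label{T:MME}
Let $\vartheta$ be a primitive geometrically compatible random substitution. Each of $X_\vartheta$ and $Y_\vartheta$ has at most $\max\{1,D\}$ ergodic measures of maximal entropy, all of full support. Both systems are intrinsically ergodic in each of the following cases:
\begin{enumerate}[(i)]
\item $\vartheta$ is compatible;
\item $d\leq q+1$, for instance if $d=2$;
\item $\vartheta$ has constant length and $\liminf_{n}\max_{a,b}\#\vartheta^n(a)/\#\vartheta^n(b)<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Everything except (iii) is contained in Theorems~\ref{T:main} and~\ref{T:support}. In case (iii), both potentials are constant, so words of equal length have equal weight. Along a subsequence of $n$, the numbers $\#\vartheta^n(v)$ with $v\in\vartheta^{k_0}(a)$ are within a bounded factor of one another. They are then also within a bounded factor of $\#\vartheta^{n+k_0}(a)$. Now apply Proposition~\ref{P:criterion} with $k=k_0$.
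\end{proof}

\begin{remark}
Theorem~\ref{T:MME} contains the uniqueness statement of \cite[Theorem~4.8]{GMRS}. The compatible case of that theorem falls under (i). In the other case, the disjoint set condition implies that $\#\vartheta^n(a)$ does not depend on $a$, so (iii) applies.

For recognisable $\vartheta$, the uniform distribution on $\vartheta^n(a)$ is generated by a branching process whose rules depend on the level. This is the source of the Markov chain in \cite{GM}, and Theorem~\ref{T:limits}(iii) is the counterpart of their criterion when no such process is available.
\end{remark}

\subsection{Approximation by frequency measures}

Let $\vartheta$ be primitive and compatible. Let $\mu_n$ be the frequency measure \cite{gohlke-spindeler} of $\vartheta^n$, equipped with the uniform probabilities on each set $\vartheta^n(a)$. By \cite[Theorem~4.2]{GMRS} and its proof, a subsequence of $(\mu_n)_n$ converges to a measure of maximal entropy. We can now say more.

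\begin{corollary}\label{C:frequency}
Let $\vartheta$ be primitive and compatible, and let $\mu$ be the measure of maximal entropy of $X_\vartheta$. Then $\mu_n\to\mu$ weakly, and for every letter $a$ and every word $s$,
\[
\mu([s])=\lim_{n\to\infty}\frac1{\#\vartheta^n(a)}\sum_{u\in\vartheta^n(a)}\frac{|u|_s}{|u|}.
\]
If $\vartheta$ satisfies the disjoint set condition, then $\mu=\mu_1$.
\end{corollary}

\begin{proof}
The formula is Theorem~\ref{T:limits}(iii). By \cite[Theorem~3.5]{GMRS}, we have $h(\mu_n)\geq\lambda^{-n}\sum_aR_a\log\#\vartheta^n(a)$. By \cite[Theorem~17]{gohlke}, the right-hand side converges to $\htop(X_\vartheta)$. Since entropy is upper semi-continuous, every accumulation point of $(\mu_n)_n$ has maximal entropy, and so equals $\mu$. Under the disjoint set condition, $\mu_1$ has maximal entropy by \cite[Theorem~4.1]{GMRS}.
\end{proof}

\section{Examples and open questions}\label{S:examples}

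The first three examples are those whose intrinsic ergodicity is left undecided in \cite[Section~5]{GMRS}. None of them is recognisable. The last two show the limits of Theorem~\ref{T:main}.

\begin{center}
\begin{tabular}{l|c|c|c|c|c}
 & \ref{EX:PD} & \ref{EX:Fib} & \ref{EX:Somos} & \ref{EX:sharp} & \ref{EX:Dyck}\\
\hline
Number of letters & $2$ & $2$ & $2$ & $K+1$ & $2$\\
Compatible & yes & yes & no & no & no\\
Geometrically compatible & yes & yes & yes & yes & no\\
Incompatibility rank & $0$ & $0$ & $1$ & $K$ & --\\
Ergodic measures of maximal entropy & $1$ & $1$ & $1$ & $K$ & $\geq2$
\end{tabular}
\end{center}

\begin{example}[Random period doubling]\label{EX:PD}
The substitution $a\mapsto\{ab,ba\}$, $b\mapsto\{aa\}$ is compatible and satisfies the disjoint set condition. By Corollary~\ref{C:frequency}, the frequency measure with probabilities $(\frac12,\frac12)$ is its only measure of maximal entropy.
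\end{example}

\begin{example}[Random Fibonacci]\label{EX:Fib}
The substitution $a\mapsto\{ab,ba\}$, $b\mapsto\{a\}$ is compatible, so its subshift is intrinsically ergodic. The measure of maximal entropy is the limit of the uniform distributions on inflation words, in the sense of Corollary~\ref{C:frequency}. Every H\"older potential also has a unique equilibrium state.
\end{example}

\begin{example}\label{EX:Somos}
The substitution $a\mapsto\{aa,ab\}$, $b\mapsto\{ba\}$ is not compatible. It has constant length and two letters, so its subshift is intrinsically ergodic by Theorem~\ref{T:MME}(ii).
\end{example}

Gohlke and Mitchell \cite{GM} showed that a geometrically compatible random substitution can have several measures of maximal entropy. The following family attains our bound.

\begin{example}[The bound is optimal]\label{EX:sharp}
Let $K\geq1$, $\ell=K+2$ and $\mc A=\{a_1,\dots,a_K,c\}$. Define
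\[
\vartheta\colon\quad a_i\mapsto\{a_i^{\ell},\;c\,a_i^{\ell-1}\},\qquad c\mapsto\{cc\,a_1a_2\cdots a_K\}.
\]
This substitution is primitive and has constant length $\ell$. The space $V$ is spanned by the vectors $e_c-e_{a_i}$, so $D=K=d-1$. We claim that $X_\vartheta$ has exactly $K$ ergodic measures of maximal entropy.

The sets $\vartheta(x)$ with $x\in\mc A$ are pairwise disjoint. By induction, so are the sets $\vartheta^n(v)$ for distinct words $v$ of equal length. Hence $A_n=\#\vartheta^n(a_i)$ does not depend on $i$. With $C_n=\#\vartheta^n(c)$, we have
\[
A_{n+1}=A_n^\ell+C_nA_n^{\ell-1},\qquad C_{n+1}=C_n^2A_n^{\ell-2}.
\]
The ratio $r_n=C_n/A_n$ satisfies $r_0=1$ and $r_{n+1}=r_n^2/(1+r_n)$, so $r_n\leq2^{-n}$.

A uniformly chosen word of $\vartheta^{n+1}(a_i)$ lies in $\vartheta^n(ca_i^{\ell-1})$ with probability $r_n/(1+r_n)$, and in $\vartheta^n(a_i^\ell)$ otherwise. In either case, its $\ell$ pieces are conditionally uniform. It follows by induction that $F_{n,c}(a_j)$ does not depend on $j$, and that
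\[
F_{n,a_i}(a_j)=\alpha_n+\beta_n\delta_{ij},\qquad\beta_n=\prod_{m=0}^{n-1}\Bigl(1-\frac{r_m}{\ell(1+r_m)}\Bigr),
\]
for some numbers $\alpha_n$. Since $\sum_m r_m<\infty$, the sequence $\beta_n$ has a positive limit $\beta$.

Along a common subsequence, we obtain accumulation measures $\rho_i$ of type $a_i$ with $\rho_i([a_j])=\alpha+\beta\delta_{ij}$. They are affinely independent, and they have maximal entropy by Theorem~\ref{T:limits}(i). So there are at least $K$ ergodic measures of maximal entropy, and by Theorem~\ref{T:main} there are no more.
\end{example}

The Dyck shift has two ergodic measures of maximal entropy \cite{krieger}, and it comes from a primitive random substitution \cite{gohlke-spindeler}. It has four letters, so it does not violate the bound $d-1$. Its mechanism can, however, be imitated on two letters.

\begin{example}[Geometric compatibility cannot be dropped]\label{EX:Dyck}
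Let $\mc A=\{a,b\}$ and $m=100$. Write $\bar w$ for the word obtained by reversing $w$ and exchanging $a$ with $b$. For $x\in\mc A$, set
\[
\vartheta(x)=\{x\}\cup\{g_s(x):s\in\mc A^m\},\qquad g_s(x)=a^m\,s\,x\,\bar s\,b^m .
\]
This substitution is primitive. We show that $X_\vartheta$ is not intrinsically ergodic.

Since $\overline{\vartheta(x)}=\vartheta(\bar x)$, the map $w\mapsto\bar w$ preserves $\mc L$. It induces an entropy-preserving involution on the invariant measures, which exchanges the frequencies of $a$ and $b$. A unique measure of maximal entropy would therefore be ergodic with $\mu([a])=\frac12$. Repeatedly substituting the middle letter shows that all words $a^ms_1a^ms_2\cdots a^ms_j$ are legal, so $\htop(X_\vartheta)\geq\frac12\log2$. It thus suffices to prove that
\begin{equation}\label{E:balanced}
h(\mu)\leq\tfrac12\log\tfrac32\quad\text{for every ergodic $\mu$ with }\mu([a])=\tfrac12 .
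\end{equation}

Give a word the weight $\chi(w)=3^{-|w|_a}2^{|w|_b}$, and extend $\chi$ additively to sets. Then $\sum_s\chi(g_s(x))=(8/9)^m\chi(x)$, where $(8/9)^m<10^{-5}$. The sets $\vartheta^n(x)$ increase with $n$, and so by induction
\begin{equation}\label{E:recursion}
\vartheta^{n+1}(x)=\{x\}\cup\bigcup_s\vartheta^n(g_s(x)).
\end{equation}
Put $T=1+1/(4m+1)$. Since $1+(8/9)^mT^{4m+1}\leq1+10^{-5}\me\leq T$, another induction gives $\chi(\vartheta^n(x))\leq T\chi(x)$ for all $n$.

Let $\mc R$ be the union of the sets $\vartheta^n(r)$, where $n\geq0$ and $r$ runs over the non-empty proper prefixes of the words $g_s(x)$. Each $r$ contributes at most $T^{|r|}\chi(r)$ to $\chi(\mc R)$. The prefixes of length at most $m$ are powers of $a$, and together they contribute at most $T/(3-T)$. For $0\leq i\leq m$, the prefixes of lengths $m+i$, $2m+1+i$ and $3m+1+i$ have total weights
\[
3^{-m}\bigl(\tfrac73\bigr)^i,\qquad 3^{-m}\bigl(\tfrac73\bigr)^{m+1-i}\bigl(\tfrac43\bigr)^i,\qquad 3^{-m}\,\tfrac73\,\bigl(\tfrac43\bigr)^m2^i,
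\]
respectively. Each of these is at most $\frac73(8/9)^m$. Hence
\[
\chi(\mc R)\leq\frac{T}{3-T}+7\me\, m\Bigl(\frac89\Bigr)^m<1 .
\]
It follows that the set $\mc R^*$ of finite concatenations of words from $\mc R$ has finite weight $\chi(\mc R^*)$.

By \eqref{E:recursion} and induction, every proper prefix of an inflation word lies in $\mc R^*$. By symmetry, every proper suffix lies in $\overline{\mc R^*}$. Also $\vartheta^n(a)\subseteq\mc R$ and $\vartheta^n(b)\subseteq\overline{\mc R}$. Given a legal word of length at least two, apply \eqref{E:recursion} to an inflation word of least level that contains it. The word meets at least two of the $4m+1$ pieces, and it meets each in a prefix or a suffix. So every legal word is a concatenation of at most $4m+1$ words from $\mc R^*\cup\overline{\mc R^*}$.

Now let $\mu$ be as in \eqref{E:balanced} and let $\varepsilon>0$. Let $\mc B_N$ be the set of words in $\mc L^N$ all of whose subwords $w$ satisfy $\bigl||w|_a-|w|_b\bigr|\leq\varepsilon N$. By the ergodic theorem, the total measure of the corresponding cylinders tends to one. A word $w$ of length $j$ that satisfies this inequality has $\chi(w)\geq(2/3)^{j/2}6^{-\varepsilon N/2}$. So $\mc R^*$ contains at most $\chi(\mc R^*)(3/2)^{j/2}6^{\varepsilon N/2}$ such words, and by symmetry the same holds for $\overline{\mc R^*}$. Therefore
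\[
\#\mc B_N\leq\bigl(2(N+1)\,\chi(\mc R^*)\,6^{\varepsilon N/2}\bigr)^{4m+1}(3/2)^{N/2}.
\]
Since $h(\mu)\leq\liminf_N\frac1N\log\#\mc B_N$, letting $\varepsilon\to0$ proves \eqref{E:balanced}.
\end{example}

Beyond the geometrically compatible class, Theorem~\ref{T:support} still applies, but Lemma~\ref{L:cuts} is no longer available and we have no bound on the number of equilibrium states.

\begin{question}
Does the subshift of every primitive random substitution have only finitely many ergodic measures of maximal entropy?
\end{question}

When $D\geq2$, the exact criterion of Theorem~\ref{T:limits}(iii) involves the frequencies of all words, while Proposition~\ref{P:criterion} is only shown to be sufficient.

\begin{question}
For primitive geometrically compatible random substitutions that are not recognisable, can intrinsic ergodicity be characterised by an explicit finite-state Markov chain, as in \cite{GM}?
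\end{question}

\end{document}
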